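\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumitem, hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\let\div\relax
\DeclareMathOperator{\div}{\mathsf{div}}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\D}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\nab}{\nabla}
\newcommand{\bmu}{\bar\mu}
\newcommand{\cd}{\mathsf{c_{d,s}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}

\title{A short existence proof for clogged diffusions\\ with fractional pressure}
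\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Chodron de Courcel's existence theorem for the porous medium equation on the torus with fractional pressure and a negative power as mobility. The lower barrier and the $L^p$--$L^\infty$ bound both follow by evaluating the equation at an extremum. No Moser iteration and no Gagliardo--Nirenberg or Stroock--Varopoulos inequality is needed. We also correct an exponent in dimension one and remove the finite energy assumption.
\end{abstract}

\section{Introduction.}

We consider, on the torus $\T^d=\R^d/\Z^d$, the problem
\begin{equation}\label{eq:main}
\begin{cases}
\p_t\mu-\div(\mu^{-m}\nab\g\ast\mu)=0,\quad (t,x)\in\R_+\times\T^d,\\
\mu\vert_{t=0}=\mu_0 .
\end{cases}
\end{equation}
Here $\g$ is the periodic Riesz potential, that is, the zero mean solution of $|\nab|^{d-s}\g=\cd(\delta_0-1)$. We assume $(d-2)_+<s<d$, and $\cd>0$ is normalized so that $\g$ behaves like $|x|^{-s}$ at the origin. Throughout, we write
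\[
\al:=s-d+2\in(0,2),\qquad Vf:=\nab\g\ast f,\qquad Lf:=-\div Vf=\cd|\nab|^{\al}f .
\]
The diffusion is called \emph{clogged} when $m>0$ and \emph{fast} when $-1<m<0$. In the clogged case the coefficient $\mu^{-m}$ blows up at vacuum and vanishes at infinite density. A construction of solutions must therefore keep the density away from both.

\subsection{Related works.}

\paragraph{Positive powers of the density.}
The case $m=-1$ was treated by Caffarelli and V\'azquez \cite{CV}, and its smoothing effect by Caffarelli, Soria and V\'azquez \cite{CSV}. Stan, del Teso and V\'azquez \cite{STV19} built solutions on $\R^d$ for all $m<0$ and measure data, using Moser iteration. A convergent finite volume scheme for $m<0$ is given in \cite{TGJ}. Coulomb interactions on the torus are studied in \cite{CE}.

\paragraph{The clogged case.}
Existence for $m>0$ is the main theorem of \cite{ACDC}, and we know of no other proof. That paper obtains the upper bound in two ways. If $md<\al$, it uses a pointwise inequality involving the mass. Otherwise it runs a Moser iteration, based on a Stroock--Varopoulos inequality and on a Gagliardo--Nirenberg inequality with exponents below one. The maximum principle is proved separately, by integrating over level sets.

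We replace all of this by one pointwise inequality involving the $L^p$ norm, Lemma \ref{lem:key}. The upper bound then comes from a single differential inequality, valid in every regime. For compactness we only need the dissipation of the $L^2$ norm.

\paragraph{Origin of the arguments.}
From \cite{ACDC} we keep the viscous approximation, the derivation of the lower barrier, and the use of the energy to control the flux near $t=0$. No result of that paper is assumed. Bounding the fractional Laplacian at a maximum point by means of an $L^p$ norm is an idea of C\'ordoba and C\'ordoba \cite{CC} for the quasi-geostrophic equation; see also \cite{ConVic}. Our observation is that it covers the whole range of the clogged problem. Section \ref{sec:times} uses Kruzhkov's doubling of variables \cite{Kr}, in the spirit of \cite{BJ,CG,CE}.

\subsection{Main results.}

\begin{mydef}
A \emph{weak solution} of \eqref{eq:main} is a function $\mu\in L^\infty_{loc}((0,\infty),L^1(\T^d))$ with $\mu^{-m}V\mu\in L^1_{loc}([0,\infty)\times\T^d)$ such that, for every $T>0$ and every Lipschitz function $\phi$,
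\begin{equation}\label{eq:weak}
\int_{\T^d}\phi(T)\mu(T)\,dx-\int_{\T^d}\phi(0)\,d\mu_0=\int_0^T\!\!\int_{\T^d}\big(\mu\,\p_t\phi-\mu^{-m}V\mu\cdot\nab\phi\big)\,dx\,dt .
\end{equation}
\end{mydef}

We denote the mass by $\bmu:=\mu_0(\T^d)$ and the energy by $\F(f):=\int_{\T^d}f\,\g\ast f$. The energy is a positive multiple of $\|f\|^2_{\dot H^{(s-d)/2}}$. The following is \cite[Theorem 1.2]{ACDC}.

\begin{thm}[Clogged diffusion]\label{thm:main}
Let $d\ge1$, $(d-2)_+<s<d$, $m>0$ and $\ga:=md/\al$. Let $p\in[1,\infty)$ with $p>\ga$, and let $\mu_0\in L^p\cap\dot H^{\frac{s-d}{2}}(\T^d)$ be nonnegative and nonzero. When $\ga<1$ and $p=1$, the datum may be a finite measure, with $\|\mu_0\|_{L^1}:=\bmu$. Then \eqref{eq:main} has a weak solution such that, for all $0<\tau<t$:
\begin{enumerate}[label=$(\roman*)$]
\item $\|\mu(t)\|_{L^1}\le\|\mu(\tau)\|_{L^1}$;
\item $\int_{\T^d}\mu(t)\,dx=\bmu$;
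\item $\operatorname{ess\,inf}\mu(t)\ge\operatorname{ess\,inf}\mu(\tau)$ and $\operatorname{ess\,sup}\mu(t)\le\operatorname{ess\,sup}\mu(\tau)$;
\item for every $q\in(1,\infty)$, with $r^0/0$ read as $\log r$,
\[
\|\mu(t)\|_{L^q}^q+\frac{q(q-1)}{q-m-1}\int_\tau^t\!\!\int_{\T^d}\mu^{q-1-m}L\mu\le\|\mu(\tau)\|_{L^q}^q ;
\]
\item $\displaystyle\F(\mu(t))+2\int_\tau^t\!\!\int_{\T^d}\mu^{-m}|V\mu|^2\le\F(\mu(\tau))$;
\item $\mu(t)\ge\Phi(t)$ a.e., where $\Phi$ is the positive solution of
\[
\dot\Phi=\kappa\,\Phi^{-m}(\bmu-\Phi),\qquad\Phi(0)=0,
\]
and $\kappa>0$ depends only on $d$ and $s$;
\item with $C$ depending only on $d,s,p$ and the fixed exponent $m$,
\[
\|\mu(t)\|_{L^\infty}\le\max\big(Ct^{-\delta_p}\|\mu_0\|_{L^p}^{\zeta_p},\,4\bmu\big),\qquad
\delta_p:=\frac{d}{p\al-md},\quad\zeta_p:=\frac{p\al}{p\al-md}.
\]
\end{enumerate}
\end{thm}

The space integral in $(iv)$ is understood as the Dirichlet form \eqref{eq:form}. Point $(vii)$ shows that the function $\omega$ of \cite{ACDC} can be taken to be $\omega(\bmu)=4\bmu$. For $p=\infty$, it reduces to the maximum principle.

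\begin{remark}\label{rem:zeta}
In \cite{ACDC}, the formula for $\zeta_p$ has $|p-m|+m$ in place of $p$. The two formulas agree when $p\ge m$, which always holds if $d\ge2$ or $m\le1$. In the remaining case, $d=1$ and $p<m$, the exponent printed there is smaller than ours, and the statement with that exponent is false. Appendix \ref{app} proves this: our $\zeta_p$ cannot be lowered, whatever $C$ and $\omega$.
\end{remark}

Theorem \ref{thm:main} is proved in Sections \ref{sec:key} and \ref{sec:clogged}. One further estimate, given in Section \ref{sec:fast}, yields an extension.

\begin{thm}[Infinite energy and fast diffusion]\label{thm:fast}
Theorem \ref{thm:main} holds without the assumption $\mu_0\in\dot H^{\frac{s-d}{2}}$. It also holds, again without this assumption, for $-1<m<0$.
\end{thm}

\begin{remark}
For $m<0$ and $p=1$, this is the fast diffusion theorem of \cite{ACDC}, with the smoothing estimate in the scale invariant form $(vii)$. That form implies the bound $C\min(1,t)^{-\delta_1}\bmu$ of \cite[Section 4]{ACDC} when $\bmu\ge1$. For smaller masses we claim only $(vii)$.
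\end{remark}

\section{Key estimates.}\label{sec:key}

We use two classical facts about the kernels. First (see \cite{RS}), for smooth $f$,
\[
Lf(x)=\mathrm{p.v.}\!\int_{\T^d}K(z)\big(f(x)-f(x+z)\big)dz,\qquad K(z)=c\sum_{k\in\Z^d}|z-k|^{-d-\al},
\]
with $c=c(d,s)>0$. Thus $K(z)\simeq|z|^{-d-\al}$ on $[-\frac12,\frac12]^d$, and $\kappa:=\min K>0$. By symmetry, $\int f_1Lf_2$ equals
\begin{equation}\label{eq:form}
\E(f_1,f_2):=\frac12\iint K(x-y)\big(f_1(x)-f_1(y)\big)\big(f_2(x)-f_2(y)\big)\,dx\,dy ,
\end{equation}
and $[f]:=\E(f,f)^{1/2}$ is a multiple of the $\dot H^{\al/2}$ seminorm.

Second (see \cite{HSSS}), $\g$ is even and smooth away from $0$, and $\g-|x|^{-s}$ is smooth near $0$. Hence
\begin{equation}\label{eq:V}
Vf(x)=\int_{\T^d}\nab\g(z)\big(f(x-z)-f(x)\big)dz,\qquad|\nab\g(z)|\le C|z|^{1-d-\al}.
\end{equation}

\begin{lemma}\label{lem:key}
Let $f>0$ be smooth on $\T^d$, with mean $\bar f$, minimum $n=f(x_-)$ and maximum $M=f(x_+)$. Then $Lf(x_+)\ge0$ and
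\begin{equation}\label{eq:min}
-Lf(x_-)\ge\kappa(\bar f-n)\ge 0 .
\end{equation}
If $M\ge4\bar f$, then for every $p\in[1,\infty)$, with $c_0=c_0(d,s)>0$,
\begin{equation}\label{eq:max}
Lf(x_+)\ge c_0M\Big(\frac{M}{2\|f\|_{L^p}}\Big)^{p\al/d}.
\end{equation}
\end{lemma}

\begin{proof}
At an extremum the integrand defining $Lf$ has one sign. Since $K\ge\kappa$, this gives the first two claims. Suppose that $M\ge4\bar f$ and let $E:=\{f>M/2\}$. By Chebyshev's inequality,
\[
0<|E|\le\tfrac12,\qquad|E|\le(2\|f\|_{L^p}/M)^p .
\]
Consider the cube of volume $2|E|\le1$ centered at $x_+$. At least half of it lies outside $E$. At such points $y$ we have $M-f(y)\ge M/2$ and $K(y-x_+)\ge2c_0|E|^{-1-\al/d}$. Therefore $Lf(x_+)\ge c_0M|E|^{-\al/d}$, and \eqref{eq:max} follows.
\end{proof}

\section{Clogged diffusions.}\label{sec:clogged}

\subsection{The viscous problem.}

For $\ep\in(0,1)$, we solve
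\begin{equation}\label{eq:visc}
\p_tu=\div(u^{-m}Vu)+\ep\D u,\qquad u(0)=e^{\ep\D}\mu_0 .
\end{equation}
The datum is smooth and positive, and has mass $\bmu$. Its $L^p$ norm and its energy do not exceed those of $\mu_0$.

\begin{lemma}\label{lem:visc}
Problem \eqref{eq:visc} has a global, smooth, positive solution $u=u_\ep$, of mass $\bmu$. Its minimum $n(t)=u(t,x_-)$ and its maximum $M(t)=u(t,x_+)$ are locally Lipschitz, and for a.e.\ $t$,
\begin{equation}\label{eq:extrema}
\dot n\ge-n^{-m}Lu(t,x_-)\ge0,\qquad\dot M\le-M^{-m}Lu(t,x_+)\le0 .
\end{equation}
\end{lemma}

\begin{proof}
Replace $r^{-m}$ by a smooth function $a>0$ on $\R$ which is constant near $\pm\infty$ and equals $r^{-m}$ on the range of $u(0)$. Fix $(\al-1)_+<\be<\be'<1$. By \eqref{eq:V}, the map $u\mapsto a(u)Vu$ is Lipschitz on bounded sets from $C^\be$ to $C^0$, and it grows at most linearly. The operator $e^{\ep t\D}\div$ maps $C^0$ to $C^\be$ with norm $O(t^{-(1+\be)/2})$, which is integrable at $0$. Picard iteration in Duhamel's formula and Gronwall's lemma therefore give a global solution with values in $C^\be$. In the H\"older scale, $V$ loses at most $\be$ derivatives and the Duhamel integral gains $\be'$. So $u$ is smooth, and integrating the equation shows that its mass is constant.

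If $M$ is differentiable at $t$, the nonnegative function $M-u(\cdot,x_+)$ vanishes at $t$, so $\dot M(t)=\p_tu(t,x_+)$. At this point $\nab u=0$ and $\D u\le0$, whence $\dot M\le-a(M)Lu(t,x_+)\le0$. The minimum is treated in the same way. Thus $u$ stays in the range of $u(0)$, where $a(u)=u^{-m}$.
\end{proof}

The barrier in $(vi)$ is given by $\Phi(t)=\Psi^{-1}(\kappa t)$, where $\Psi(r):=\int_0^r\xi^m(\bmu-\xi)^{-1}d\xi$ is an increasing bijection from $[0,\bmu)$ to $[0,\infty)$.

\begin{prop}\label{prop:apriori}
Let $\eta\in C^2(0,\infty)$ be convex, and let $G'(r)=\eta''(r)r^{-m}$. The solution $u=u_\ep$ satisfies
\begin{gather}
\frac{d}{dt}\int\eta(u)+\E(G(u),u)\le0,\qquad\frac{d}{dt}\F(u)+2\int u^{-m}|Vu|^2\le0,\label{eq:diss}\\
\Phi(t)\le u(t,x)\le\max\big(Ct^{-\delta_p}\|\mu_0\|_{L^p}^{\zeta_p},\,4\bmu\big),\label{eq:barriers}\\
\int_\tau^t\|u^{-m}Vu\|_{L^1}\le\Big(\int_\tau^t\Theta\Big)^{1/2}\qquad(0\le\tau<t),\label{eq:flux}
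\end{gather}
where $C$ and $\Theta\in L^1_{loc}([0,\infty))$ do not depend on $\ep$.
\end{prop}

\begin{proof}
\textbf{Dissipation.} Testing \eqref{eq:visc} with $\eta'(u)$ gives
\[
\frac{d}{dt}\int\eta(u)=-\int\nab G(u)\cdot Vu-\ep\int\eta''(u)|\nab u|^2\le-\int G(u)Lu .
\]
Testing with $2\g\ast u$ gives $\frac{d}{dt}\F(u)=-2\int u^{-m}|Vu|^2-2\ep[u]^2$. This proves \eqref{eq:diss}. As $G$ is nondecreasing, the integrand of $\E(G(u),u)$ is nonnegative. In particular, $\|u(t)\|_{L^p}\le N:=\|\mu_0\|_{L^p}$.

\smallskip\noindent
\textbf{Lower barrier.} If $n(t)=\bmu$, there is nothing to prove. Otherwise $n<\bmu$ on $[0,t]$, and \eqref{eq:extrema} and \eqref{eq:min} give $\frac{d}{dt}\Psi(n)\ge\kappa$ there. Hence $n(t)\ge\Phi(t)$.

\smallskip\noindent
\textbf{Upper barrier.} If $M(t)>4\bmu$, then $M>4\bmu$ on $[0,t]$. On this interval, \eqref{eq:extrema} and \eqref{eq:max} give
\[
\dot M\le-c_0(2N)^{-p\al/d}M^{1+1/\delta_p},\qquad\text{since}\quad\frac1{\delta_p}=\frac{p\al}{d}-m .
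\]
The assumption $p>\ga$ says exactly that $\delta_p>0$. Integrating, we find
\[
M(t)\le\Big(\frac{\delta_p}{c_0t}\Big)^{\delta_p}(2N)^{\zeta_p}.
\]

\smallskip\noindent
\textbf{Flux.} The Cauchy--Schwarz inequality, the energy dissipation and $u\ge\Phi$ give \eqref{eq:flux} with $\Theta=\F(\mu_0)\Phi^{-m}$. This function is integrable at $0$, because $\kappa\Phi^{-m}=-\frac{d}{dt}\log(\bmu-\Phi)$.
\end{proof}

\subsection{Existence theory.}\label{sec:limit}

We now let $\ep\to0$, passing to subsequences without relabeling.

\medskip\noindent
\textbf{Weak limit.} By \eqref{eq:visc} and \eqref{eq:flux}, each Fourier coefficient of $u_\ep$ is bounded and equicontinuous on compact subsets of $[0,\infty)$. By the Arzel\`a--Ascoli theorem, we may assume that they all converge locally uniformly. Then $u_\ep(t)\rightharpoonup\mu(t)$ for every $t\ge0$, where $\mu$ is weakly continuous and $\mu(0)=\mu_0$. The mass and the bounds \eqref{eq:barriers} pass to the limit. This proves $(i)$, $(ii)$, $(vi)$ and $(vii)$.

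\medskip\noindent
\textbf{Strong limit.} Let $I\subset(0,\infty)$ be a compact interval. By \eqref{eq:barriers}, the values of $u_\ep$ on $I\times\T^d$ lie in a fixed compact subset of $(0,\infty)$. Taking $\eta(r)=r^2$ in \eqref{eq:diss}, we get, for some $c_I>0$,
\begin{equation}\label{eq:L2}
\frac{d}{dt}\|u_\ep\|_{L^2}^2+c_I[u_\ep]^2\le0\quad\text{on }I .
\end{equation}
So $u_\ep$ is bounded in $L^2(I,H^{\al/2})$. As $(\al-1)_+<\al/2$, its high frequencies are uniformly small in $L^2(I,H^{(\al-1)_+})$, while its low frequencies converge. Since $V$ is a multiplier of order $\al-1$, both $u_\ep\to\mu$ and $Vu_\ep\to V\mu$ in $L^2(I\times\T^d)$. We may assume that both converge a.e., and that
\[
\G:=\{t>0:\ u_\ep(t)\to\mu(t)\text{ in }L^2(\T^d)\}
\]
has full measure.

\medskip\noindent
\textbf{The equation.} It follows that $u_\ep^{-m}Vu_\ep\to\mu^{-m}V\mu$ in $L^2(I\times\T^d)$. Near $t=0$, the density is controlled by its mass and the flux by \eqref{eq:flux}. Both therefore converge in $L^1((0,T)\times\T^d)$. For smooth $\phi$ the viscous term $\ep\iint u_\ep\D\phi$ tends to $0$, and we obtain \eqref{eq:weak}. Lipschitz test functions follow by mollification.

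\medskip\noindent
\textbf{The inequalities.} Integrate \eqref{eq:diss} over $(\tau,t)$ and apply Fatou's lemma to the dissipation terms. The energy is weakly continuous on bounded subsets of $L^2$, so $(v)$ holds for all $0<\tau<t$. For $\tau\in\G$ and any $t>\tau$, the weak lower semicontinuity of convex integrals gives
\[
\int\eta(\mu(t))+\int_\tau^t\E(G(\mu),\mu)\le\int\eta(\mu(\tau)).
\]
The choice $\eta(r)=r^q$ is $(iv)$. The choices $(r-\operatorname{ess\,sup}\mu(\tau))_+^3$ and $(\operatorname{ess\,inf}\mu(\tau)-r)_+^3$ give $(iii)$.

\subsection{Exceptional times.}\label{sec:times}

Theorem \ref{thm:main} is now proved, except that $(iii)$ and $(iv)$ are known only for a.e.\ $\tau$. The limit procedure of \cite{ACDC} also stops at convergence for almost every time. To reach every $\tau$, we show that $\G=(0,\infty)$.

Let $\rho_h=h^{-d}\rho(\cdot/h)$ be a standard mollifier, and set
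\[
f^z:=f(\cdot+z),\qquad Q_h(f):=\int_{\R^d}\rho_h(z)\|f-f^z\|_{L^1}\,dz .
\]

\begin{lemma}\label{lem:Q}
For every compact interval $I\subset(0,\infty)$ there is $C_I$, independent of $h$ and $\ep$, such that $Q_h(u_\ep)+C_I\|u_\ep\|_{L^2}^2$ is nonincreasing on $I$.
\end{lemma}

\begin{proof}
By \eqref{eq:L2}, it suffices to prove that $\frac{d}{dt}Q_h(u)\le C[u]^2$ on $I$. Write $a(r)=r^{-m}$, which is uniformly Lipschitz on the range of $u$, and
\[
v=Vu,\qquad w=u-u^z,\qquad\sigma=\sgn w,\qquad b=\sigma\big(a(u)-a(u^z)\big).
\]
Since $a$ is monotone, $b$ equals $|a(u)-a(u^z)|$ up to a fixed sign. So $b$ is Lipschitz in $(x,z)$, with $|b|\le C|w|$ and $[b]\le C[u]$. The equation gives, almost everywhere,
\[
\p_t|w|=\div_x(bv)-\nab_zb\cdot(v-v^z)-\sigma a(u^z)Lw+\ep\sigma\D w .
\]
The first term has zero integral in $x$. For the last two, we claim that
\[
-\int\sigma a(u^z)Lw\le[a(u^z)]\,[w],\qquad\int\sigma\D w\le0 .
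\]
Indeed, both hold with $\sigma$ replaced by $\tanh(w/\lambda)$, which is increasing in $w$ and bounded by $1$: use \eqref{eq:form} for the first and integrate by parts for the second. Then let $\lambda\to0$.

In the remaining term we integrate by parts in $z$, using $\div_z(v-v^z)=Lu^z$. This leads to
\[
\frac{d}{dt}Q_h(u)\le\int|\nab\rho_h(z)|\,\|b\|_{L^2}\|v-v^z\|_{L^2}\,dz+\int\rho_h(z)\big([b]\,[u]+[a(u^z)]\,[w]\big)dz .
\]
The second integral is at most $C[u]^2$. So is the first, because $\int|z||\nab\rho_h|\,dz$ does not depend on $h$ and, by Plancherel's theorem,
\[
\|w\|_{L^2}\le C|z|^{\al/2}[u],\qquad\|v-v^z\|_{L^2}\le C|z|^{1-\al/2}[u].\qedhere
\]
\end{proof}

Fix $\tau>0$, let $I=[\tau/2,\tau]$, and take $t_k\uparrow\tau$ in $\G\cap I$. The numbers $e_k:=\|\mu(t_k)\|_{L^2}^2$ decrease to a limit $e$. By Lemma \ref{lem:Q}, for $l\ge k$,
\[
Q_h(\mu(t_l))\le Q_h(\mu(t_k))+C_I(e_k-e).
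\]
We have $\|f-\rho_h\ast f\|_{L^1}\le Q_h(f)$, and $\rho_h\ast\mu(t_l)\to\rho_h\ast\mu(\tau)$ in $L^1$ by weak continuity. Hence
\[
\limsup_{l\to\infty}\|\mu(t_l)-\mu(\tau)\|_{L^1}\le Q_h(\mu(\tau))+Q_h(\mu(t_k))+C_I(e_k-e).
\]
Letting $h\to0$ and then $k\to\infty$ shows that $\mu(t_l)\to\mu(\tau)$ in $L^1$, and so in $L^2$ by boundedness. By \eqref{eq:L2},
\[
\limsup_{\ep\to0}\|u_\ep(\tau)\|_{L^2}^2\le\inf_ke_k=\|\mu(\tau)\|_{L^2}^2 .
\]
The weak convergence of $u_\ep(\tau)$ is therefore strong, that is, $\tau\in\G$. This completes the proof of Theorem \ref{thm:main}.\qed

\section{Infinite energy and fast diffusions.}\label{sec:fast}

We prove Theorem \ref{thm:fast}. In Section \ref{sec:clogged}, the assumptions $m>0$ and $\F(\mu_0)<\infty$ served only to obtain \eqref{eq:flux}. Everything else holds for $m>-1$. It is thus enough to prove \eqref{eq:flux} in another way. In this section, constants may depend on $\bmu$.

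Take $\eta(r)=-r^q$ with $q\in(0,1)$, so that $G'(r)=q(1-q)r^{q-2-m}$. By \eqref{eq:diss} and Jensen's inequality, $\int_0^\infty\E(G(u),u)\,dt\le\bmu^q$. By \eqref{eq:V}, $|\nab\g(z)|\le C|z|K(z)$. The Cauchy--Schwarz inequality then gives
\[
\Big(\int_\tau^t\|u^{-m}Vu\|_{L^1}\Big)^2\le C\int_\tau^t\!\!\iint|x-y|^2K(x-y)\,R\,,\qquad R:=u(x)^{-2m}\frac{B-A}{G(B)-G(A)},
\]
where $A<B$ are the values $u(x),u(y)$ in increasing order, and $R:=0$ if they coincide. We have $|z|^2K\in L^1$, $B\le u(x)+u(y)$ and $\int u=\bmu$. So it suffices to show that $R\le B\,\Theta(t)$ for some $\Theta\in L^1_{loc}([0,\infty))$ independent of $\ep$.

If $m>0$, choose $q$ with $1-q\le m$, and put $k=1+m-q>0$. Then
\[
G(B)-G(A)=c\,(A^{-k}-B^{-k})\ge c'A^{-k}(1-A/B).
\]
Hence $R\le CBA^{1-q-m}\le CB\,\Phi^{1-q-m}\le CB\,\Phi^{-m}$, and $\Phi^{-m}$ is locally integrable.

If $-1<m<0$, choose $q$ with $1-q<\al/d$. Since $G'$ is decreasing, \eqref{eq:barriers} with $p=1$ gives
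\[
R\le CB^{2-q-m}\le CB\,(1+t^{-\delta_1})^{1-q-m}.
\]
The last factor is locally integrable, because $1-q-m<\al/d-m=1/\delta_1$.\qed

\appendix
\section{The exponent $\zeta_p$ in dimension one.}\label{app}

This appendix justifies Remark \ref{rem:zeta} and is not used in the proofs above. We compare the integrated equation with a barrier, as is customary in dimension one \cite{STV16}, after a mollification in the style of \cite{CET}. Note that $1<\al<2$ when $d=1$.

\begin{prop}
Let $d=1$, $p\ge1$ and $\ga<p<m$. Let $\zeta<\zeta_p$, $C_0>0$ and $\omega:\R_+\to\R_+$. There is a smooth positive datum for which no weak solution satisfies $(iv)$, $(vi)$ and
\begin{equation}\label{eq:false}
\|\mu(t)\|_{L^\infty}\le C_0t^{-\delta_p}\|\mu_0\|_{L^p}^{\zeta}+\omega(\bmu)\qquad\text{for all }t>0 .
\end{equation}
\end{prop}

\begin{proof}
\textbf{The datum.} Fix $k\ne1$ with $1/p<k<\al/m$, and let $\theta=(1-k)_+$. For $\Lambda>0$ and $0<r<1/4$, set
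\[
\varrho=(r^2+\sin^2\pi x)^{1/2},\qquad\mu_0=\Lambda(r/\varrho)^k,\qquad\psi=\Lambda r(\varrho/r)^\theta,\qquad T=\Lambda^mr^\al .
\]
With constants independent of $\Lambda$ and $r$, we have $\bmu\simeq\Lambda r^{1-\theta}$, $\|\mu_0\|_{L^p}\simeq\Lambda r^{1/p}$, and
\begin{equation}\label{eq:datum}
|\psi'|\le C\mu_0,\qquad|V\mu_0|+|L\psi|\le C\varrho^{-\al}\psi\le CT^{-1}\mu_0^m\psi .
\end{equation}
To check the middle inequality, split the integrals defining $V$ and $L$ at $|z|=\varrho(x)/2\pi$. The inner parts are at most $C\varrho^{-\al}\psi$ by Taylor's formula, since $|\mu_0'|+|\psi''|\le C\varrho^{-2}\psi$. In the outer parts, $\nab\g$ is odd and $\int_{|y|\le R}\mu_0\le C\Lambda r(R/r)^\theta$ for $R\ge r$. So a shell $|z|\simeq R$ contributes at most $CR^{-\al}\Lambda r(R/r)^\theta$, and the dyadic sum converges because $\theta<\al$. The last inequality in \eqref{eq:datum} follows from $km<\al$.

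\smallskip\noindent
\textbf{Comparison.} Suppose that $\mu$ is a weak solution satisfying $(iv)$, $(vi)$ and \eqref{eq:false}. Locally in $t>0$, it is bounded above and below, and it lies in $L^2_tH^{\al/2}_x$ by $(iv)$ with $q=2$. Put $W(t)=\int_0^t\mu^{-m}V\mu$. Then
\[
\mu=\mu_0+\p_xW,\qquad V\mu=V\mu_0-LW .
\]
Denote convolution with $\rho_h$ by a subscript $h$, and write $\p_tW_h=\mu_h^{-m}V\mu_h+R_h$. We use the embeddings $H^{\al/2}\subset C^{(\al-1)/2}$ and $H^{1-\al/2}\subset L^{\nu}$, where $\nu=2/(\al-1)$. Locally in $t>0$, they give
\[
|R_h|\le Ch^{1/\nu}[\mu]\;\rho_h\ast|V\mu|\le C[\mu]\sup_x\|V\mu\|_{L^\nu(x-h,x+h)}\le C[\mu]^2 .
\]
By dominated convergence, $R_h\to0$ in $L^1_{loc}((0,\infty),L^\infty)$.

For small $h$, \eqref{eq:datum} holds with $\mu_{0,h}$ in place of $\mu_0$. Let $C_1\ge1$ bound its constants. Set $\vartheta(t)=2^mC_1t/T$, and consider times at which $\vartheta\le1/(2C_1)$. At a maximum point of $\pm W_h-\vartheta\psi$, we have
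\[
\mu_h=\mu_{0,h}\pm\vartheta\psi'\ge\tfrac12\mu_{0,h},\qquad\pm V\mu_h\le|V\mu_{0,h}|+\vartheta|L\psi|\le C_1T^{-1}\mu_{0,h}^m\psi .
\]
Hence $\frac{d}{dt}\max(\pm W_h-\vartheta\psi)\le\|R_h\|_{L^\infty}$ for a.e.\ such time. Letting $h\to0$, we see that $\max(\pm W-\vartheta\psi)$ is nonincreasing. As $t\to0$, $W(t)$ tends to $0$ in $L^1$, and so uniformly, because $\p_xW\ge-\max\mu_0$. Thus $|W|\le\vartheta\psi$.

\smallskip\noindent
\textbf{Conclusion.} At $t=c_1T$, with $c_1>0$ small and independent of $\Lambda$ and $r$,
\[
2r\|\mu(t)\|_{L^\infty}\ge\int_{-r}^r\mu_0-2\vartheta\psi(r)\ge2c\Lambda r .
\]
We have $T^{-\delta_p}\|\mu_0\|_{L^p}^{\zeta_p}\simeq\Lambda$ and $\|\mu_0\|_{L^p}\ge\bmu$. So \eqref{eq:false} implies
\[
c\Lambda\le C\Lambda\,\bmu^{\,\zeta-\zeta_p}+\omega(\bmu).
\]
Fix the mass $\bmu$ so large that $C\bmu^{\,\zeta-\zeta_p}\le c/2$. As $r\to0$ with this mass fixed, $\Lambda\simeq\bmu\,r^{\theta-1}\to\infty$, which is a contradiction.
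\end{proof}

\end{document}
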